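\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\law}{\stackrel{\rm law}{=}}

\begin{document}

\begin{center}
{\Large\bf On the infinite divisibility of first hitting times of points for one-dimensional symmetric stable L\'evy processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The first hitting time of a non-zero point by the symmetric stable L\'evy process of index $1<\alpha<2$ is shown to be infinitely divisible if and only if $\alpha\le\alpha_*$, where $\alpha_*$ is a constant between $3/2$ and $7/4$. This disproves a conjecture of Letemplier and Simon. The proof rests on a description of all complex zeros of the Laplace transform.
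\end{abstract}

\section{Introduction}

The time at which Brownian motion first reaches a given point is a stable variable. It is therefore self-decomposable (SD) and infinitely divisible (ID). For the symmetric stable process $X_\alpha$ of index $1<\alpha<2$, the law of the corresponding time $T_{\{a\}}(X_\alpha)$ was identified by Yano--Yano--Yor \cite{YYY}. Letemplier--Simon \cite{LS19} conjectured that hitting times of points are of (ID) type for every strictly stable process of index $1<\alpha\le2$ (we quote the conjecture from \cite[Sec.1]{W}). Wang \cite{W} proved a consequence of this conjecture, and Wang--Yin \cite{WY} showed that $T_{\{a\}}(X_\alpha)$ is never of (SD) type. To our knowledge, its infinite divisibility has not been decided for any $1<\alpha<2$.

Our purpose is to settle this question for all indices. We prove that there is a constant $\alpha_*\in(3/2,7/4)$ such that, for $1<\alpha\le 2$ and $a\neq0$,
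\[
T_{\{a\}}(X_\alpha)\text{ is of (ID) type}\quad\Longleftrightarrow\quad \alpha\le\alpha_*\ \text{ or }\ \alpha=2 .
\]
Thus the conjecture is false, and the Brownian case is isolated. When the law is of (ID) type, we also obtain its L\'evy measure.

The paper is arranged as follows. Section \ref{s:pre} collects known facts. In Section \ref{s:zeros}, we find the zeros of the Laplace transform and deduce a formula of L\'evy--Khintchine type. In Section \ref{s:id}, we prove the main result, Theorem \ref{t:main}. In Section \ref{s:other}, we treat some related random times, and show that for every $1<\alpha<2$ the conjecture fails for some asymmetric processes. The Appendix contains estimates of derivatives with respect to the index.

\section{Preliminaries: infinite divisibility and the hitting time}\label{s:pre}

\subsection{Infinitely divisible laws on the half-line}

We write $\mathcal G_a$ for a gamma variable with parameter $a$, $\mathfrak e$ for a standard exponential variable, and $\Psi=\Gamma'/\Gamma$ for the digamma function.

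\begin{Lem}[see, e.g., {\cite[Chap.III]{SH}}]\label{l:crit}
Let $T$ be a non-negative variable with Laplace transform $\varphi$.

{\rm(i)} If $T$ is of {\rm(ID)} type, then $\varphi$ has no zero with $\Re q\ge0$.

{\rm(ii)} Suppose that $-\varphi'(q)/\varphi(q)=\int_0^\infty e^{-qt}k(t)\,dt$ for large $q$, where $k$ is continuous on $(0,\infty)$ and the integral converges absolutely. Then $T$ is of {\rm(ID)} type if and only if $k\ge0$. In that case it has no drift and its L\'evy measure is $k(t)\,dt/t$.
\end{Lem}

Both claims follow from the L\'evy--Khintchine formula and the uniqueness of Laplace transforms. If $k\ge0$, the identity in (ii) extends to all $q>0$ by Landau's theorem, since its left hand side is analytic near $(0,\infty)$.

\subsection{The law of $T_{\{a\}}(X_\alpha)$}

Let $X_\alpha$ start from $0$, with $E[e^{i\xi X_\alpha(t)}]=e^{-t|\xi|^\alpha}$ and $1<\alpha\le2$. Put $\gamma=1/\alpha$ and $T_{\{a\}}(X_\alpha)=\inf\{t>0:X_\alpha(t)=a\}$. Since $T_{\{a\}}(X_\alpha)\law|a|^\alpha T_{\{1\}}(X_\alpha)$, we may take $a=1$. It is classical (see \cite[Sec.5.2]{YYY}) that
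\begin{equation}\label{e:phi}
\varphi(q):=E[e^{-qT_{\{1\}}(X_\alpha)}]=\frac{u_q(1)}{u_q(0)},\qquad u_q(x)=\frac1\pi\int_0^\infty\frac{\cos x\xi}{q+\xi^\alpha}\,d\xi ,
\end{equation}
and $u_q(0)=q^{\gamma-1}/(\alpha\sin\pi\gamma)$. Let $\mathcal C_\alpha$ be the $\alpha$-Cauchy variable, whose density is proportional to $1/(1+|x|^\alpha)$.

\begin{Thm}[{\cite[Thm.5.3]{YYY}}]\label{t:YYY}
If $\hat X_\alpha$ is an independent copy of $X_\alpha$, then $\hat X_\alpha(T_{\{a\}}(X_\alpha))\law|a|\,\mathcal C_\alpha$.
\end{Thm}

By subordination, $\mathcal C_\alpha$ is of (ID) type whenever the hitting time is. The question about $\mathcal C_\alpha$ raised in \cite[Rem.2.9(i)]{YYY} has recently been answered.

\begin{Thm}[Wang \cite{W}, Wang--Yin \cite{WY}]\label{t:W}
For $1<\alpha<2$, the variable $\mathcal C_\alpha$ is of {\rm(ID)} type, but neither $\mathcal C_\alpha$ nor $T_{\{1\}}(X_\alpha)$ is of {\rm(SD)} type.
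\end{Thm}

Our proofs do not use Theorem \ref{t:W}.

\section{Zeros of the Laplace transform}\label{s:zeros}

\subsection{Analytic continuation}

From now on $1<\alpha<2$. Set $\theta=\pi(\gamma-\frac12)$, $c=\cos\alpha\theta=-\cos\frac{\pi\alpha}2$ and $s=\sin\alpha\theta=\sin\frac{\pi\alpha}2$. Define
\begin{gather*}
D(w)=1+2cw+w^2,\qquad g(v)=\frac{\alpha s}{\pi}\,\frac{v^\alpha}{D(v^\alpha)},\\
G(\lambda)=\int_0^\infty e^{-\lambda v}g(v)\,dv,\qquad F(\lambda)=G(\lambda)+ie^{i\lambda}.
\end{gather*}
The function $g$ is holomorphic for $\Re v>0$. Rotating the path of integration, we extend $G$ to $|\arg\lambda|<\pi$. In the sector $S=\{0\le\arg\lambda\le\pi\gamma\}$, it is continuous at $0$ and $G'=O(|\lambda|^{\alpha-2})$ there. As $\lambda\to\infty$ in $S$, Watson's lemma gives
\begin{equation}\label{e:wat}
G(\lambda)\sim C\lambda^{-1-\alpha},\qquad G'(\lambda)=O(|\lambda|^{-2-\alpha}),\qquad C:=\frac{\alpha s\,\Gamma(1+\alpha)}\pi .
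\end{equation}
By \eqref{e:phi}, $\varphi$ extends holomorphically to $\mathbb C\setminus(-\infty,0]$.

\begin{Lem}\label{l:cont}
We have $G(0)=\tan\theta$. For $\lambda\in S$ and $q=e^{-i\pi}\lambda^\alpha$, we have $\varphi(q)=F(\lambda)/F(0)$, where on the cut $\varphi$ is the limit from below.
\end{Lem}

\begin{proof}
Let $0<\arg\lambda<\pi/2$. In $u_q(1)$, write $\cos\xi=(e^{i\xi}+e^{-i\xi})/2$ and move the two integrals to the upper and lower imaginary half-axes. Only the pole $\xi=\lambda$ is crossed, so
\[
u_q(1)=\frac{ie^{i\lambda}}{\alpha\lambda^{\alpha-1}}+\frac{s}{\pi\lambda^{2\alpha}}\int_0^\infty\frac{v^\alpha e^{-v}\,dv}{D((v/\lambda)^\alpha)}=\frac{F(\lambda)}{\alpha\lambda^{\alpha-1}} .
\]
Also $u_q(0)=(\tan\theta+i)/(\alpha\lambda^{\alpha-1})$. We conclude by analytic continuation and $\varphi(0+)=1$.
\end{proof}

For real $\lambda$, the function $\Im(F/F(0))$ is proportional to the eigenfunction found by Kwa\'snicki \cite{Kw} for the process killed at the origin. The kernel $g$ also appears in \cite{LS14} and \cite{W}. Put
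\[
b:=\max_{v>0}g(v)=\frac\alpha{2\pi}\tan\frac{\alpha\theta}2 .
\]
It decreases with $\alpha$, and $b\le1/(2\pi)$. For $\lambda\ge0$, write $F=ie^{i\lambda}(1+W)$ with $W=-iGe^{-i\lambda}$. Since $\lambda G(\lambda)\le b$, we have $\Re(1+W)=1-G\sin\lambda\ge1-b$. Let $\beta=\arg(1+W)\in(-\frac\pi2,\frac\pi2)$. Then
\[
\vartheta(\lambda):=\lambda+\theta+\beta(\lambda)
\]
is the continuous argument of $F(\lambda)/F(0)$ with $\vartheta(0)=0$.

\begin{Lem}\label{l:beta}
For $\lambda>0$, we have $|\beta(\lambda)|\le\theta$ and $|\beta(\lambda)|\le b/((1-b)\lambda)$.
\end{Lem}

\begin{proof}
We have $|\tan\beta|\le G/(1-\lambda G)$, which gives the second bound. Since $0\le g\le b$ and $g$ has mass $G(0)$,
\[
G(\lambda)\le b\int_0^{G(0)/b}e^{-\lambda v}\,dv\le\frac{G(0)}{1+\lambda G(0)/(2b)} .
\]
Hence $1/G-\lambda\ge1/G(0)=\cot\theta$, which gives the first bound.
\end{proof}

\subsection{Estimates in the first quadrant}

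For $\lambda=x+iy=re^{i\omega}$ with $0\le\omega<\pi/2$, put $\psi=\alpha\omega$ and $\eta=\max(\omega-\frac\pi4,0)$. We have
\[
G(\lambda)=C\lambda^{-1-\alpha}J(\lambda),\qquad J(\lambda)=E\Big[\frac1{D(w)}\Big],\qquad w=\Big(\frac{\mathcal G_{1+\alpha}}\lambda\Big)^\alpha .
\]
Set $\mu=\Gamma(1+2\alpha)/\Gamma(1+\alpha)$ and $\delta(r)=2E|w|=2\mu r^{-\alpha}$. Since $\mu=4^\alpha\Gamma(\alpha+\frac12)/\sqrt\pi$, the quantity $\delta(r)$ is log-convex in $\alpha$. In particular $2\mu\le\frac23\,6^\alpha$.

\begin{Lem}\label{l:J}
{\rm(i)} $|J-1|\le\delta(r)(\cos\eta)^{-1-2\alpha}\le\frac23\big(6/(r\cos^3\eta)\big)^\alpha$.

{\rm(ii)} If $\psi\le\pi/2$, then $\Im J\ge0$.

{\rm(iii)} If $\psi\le\pi/2$ and $\alpha\ge3/2$, then
\[
|D(w)|\ge1,\qquad |1-1/D(w)|\le2|w|,\qquad |c+w|\le|D(w)| .
\]
Consequently $|J|\le1$ and $|J-1|\le\delta(r)$.
\end{Lem}

\begin{proof}
Let $\psi\le\pi/2$. Since $\arg w=-\psi$, we have $\Im D(w)\le0$, which gives (ii). Next,
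\begin{equation}\label{e:D}
|D(w)|^2=1+4c|w|(1+|w|^2)\cos\psi+(4c^2+4\cos^2\psi-2)|w|^2+|w|^4 .
\end{equation}
As $1+|w|^2\ge2|w|$, this is at least $1$ when $c+\cos\psi\ge1/\sqrt2$. That condition holds for $\alpha\ge3/2$. It also holds for $\omega\le\pi/4$, since then $c+\cos\psi\ge1-2u^2+u$ with $u=\cos\frac{\pi\alpha}4\in[0,1/\sqrt2]$.

Put $w_\pm=we^{\pm i\alpha\theta}$. Then $D=(1+w_+)(1+w_-)$ and $\Re w_+\ge0$. In both of the above cases we get
\[
|1-1/D|=|w_+/(1+w_+)+w_-/D|\le2|w| .
\]
This proves (i) for $\omega\le\pi/4$. For $\omega>\pi/4$, we first rotate the gamma integral defining $J-1$ by the angle $\eta$ and then use the same bound. Finally, if $c^2\ge1/2$, then \eqref{e:D} gives
\[
|D|^2-|c+w|^2\ge1-c^2+(4c^2-3)|w|^2+|w|^4\ge0 .\qedhere
\]
\end{proof}

\subsection{A formula of L\'evy--Khintchine type}

\begin{Thm}\label{t:zeros}
The zeros of $F$ in $S$ are simple and form a sequence $\lambda_n=x_n+iy_n=r_ne^{i\omega_n}$, $n\ge1$, with $0<\omega_n<\pi/2$. Each depends smoothly on $\alpha$ and satisfies $r_n\ge6$, $|J(\lambda_n)-1|\le2/3$ and
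\begin{align}
x_n+(1+\alpha)\omega_n&=(2n+\tfrac12)\pi+\arg J(\lambda_n),\label{e:re}\\
y_n&=(1+\alpha)\log r_n-\log C-\log|J(\lambda_n)| .\label{e:im}
\end{align}
Put $q_n=\lambda_n^\alpha$. Then the zeros of $\varphi$ are $-q_n$ and $-\bar q_n$. For large $q$, we have $-\varphi'(q)/\varphi(q)=\int_0^\infty e^{-qt}k_\alpha(t)\,dt$, where
\begin{equation}\label{e:k}
k_\alpha(t)=\frac1\pi\int_0^\infty e^{-t\lambda^\alpha}\,d\vartheta(\lambda)-2\sum_{n\ge1}\Re e^{-q_nt}.
\end{equation}
\end{Thm}

Reading a L\'evy measure off the cut and the zeros of a Laplace transform is a classical method; see Bondesson \cite{Bo} and Kristiansen \cite{Kr}.

\begin{proof}
\emph{Existence.} Let $\Omega_n$ be the set where $0\le\omega<\pi/2$ and
\[
|x+(1+\alpha)\omega-(2n+\tfrac12)\pi|\le3/4 .
\]
These sets are disjoint, and on them $r\cos\omega\ge7.1-3\omega$. We claim that $r\cos^3\eta\ge6$ there. For $\omega\le\pi/4$ this follows from $3\omega+6\cos\omega<6.8$. For $\omega>\pi/4$, put $v=\tan\eta$. Then
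\[
\frac{6\cos\omega}{\cos^3\eta}=3\sqrt2\,(1-v)(1+v^2)\le3\sqrt2\,(1-\tfrac34v)<4.74-3v\le7.1-3\omega .
\]
Hence $|J-1|\le2/3$ and $|\arg J|<0.73$ on $\Omega_n$.

Use $x+(1+\alpha)\omega$ and $\omega$ as coordinates on $\Omega_n$. The difference of the two sides of \eqref{e:re} has opposite signs on the two lateral edges. For \eqref{e:im} the difference is $y+\log|G|$. It is negative at $\omega=0$, since $G(r)\le b/r$, and it tends to $+\infty$ as $\omega\to\pi/2$. The Poincar\'e--Miranda theorem yields a solution $\lambda_n$ in the interior of $\Omega_n$. The two equations say that $G(\lambda_n)=-ie^{i\lambda_n}$. They also give $y_n=O(\log r_n)$, and so $r_n=(2n+\frac12)\pi+o(1)$ and $\Re q_n\sim(2\pi n)^\alpha$.

\emph{Counting.} Let $R_N=(2N+\frac32)\pi$ with $N\to\infty$. On the arc $|\lambda|=R_N$ in $S$, write $F=G(1+V)$ with $V=ie^{i\lambda}/G$. By \eqref{e:wat}, $\arg V=o(1)$ modulo $2\pi$ where $y\le R_N^{1/3}$, and $V=o(1)$ elsewhere. Thus on the arc $\arg(1+V)=o(1)$ and $|F|\ge\frac12(|G|+|e^{i\lambda}|)$. In particular $F'/F$ is uniformly bounded on these arcs.

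The argument of $F$ increases by $R_N+\theta+o(1)$ along $[0,R_N]$ and by $-(1+\alpha)\pi\gamma+o(1)$ along the arc. It is constant on the ray $\arg\lambda=\pi\gamma$, where $\varphi>0$. The total is $2\pi N+o(1)$. So there are exactly $N$ zeros with $|\lambda|<R_N$, counted with multiplicity, and they must be $\lambda_1,\dots,\lambda_N$. Smoothness in $\alpha$ follows from the implicit function theorem.

\emph{The formula.} Apply Cauchy's formula to $K=-\varphi'/\varphi$ in the disc $|q|<R_N^\alpha$, slit along the negative axis. We have $K=O(R_N^{1-\alpha})$ on the circle and $K=O(|q|^{-\gamma})$ near $0$. On the cut, $\Im K(-u-i0)=\frac d{du}\vartheta(u^\gamma)$. Letting $N\to\infty$, we obtain for $q>0$
\[
K(q)=\frac1\pi\int_0^\infty\frac{d\vartheta(\lambda)}{q+\lambda^\alpha}-2\sum_{n\ge1}\Re\frac1{q+q_n}.
\]
Since $\vartheta'$ is bounded at infinity and $\Re q_n\sim(2\pi n)^\alpha$, for large $q$ this is the absolutely convergent Laplace transform of \eqref{e:k}.
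\end{proof}

\section{Infinite divisibility of $T_{\{a\}}(X_\alpha)$}\label{s:id}

\subsection{The critical index}

\begin{Thm}\label{t:main}
There is a constant $\alpha_*\in(3/2,7/4)$ such that, for $1<\alpha<2$ and $a\ne0$, the law of $T_{\{a\}}(X_\alpha)$ is of {\rm(ID)} type if and only if $\alpha\le\alpha_*$. More precisely:

{\rm(i)} if $\alpha<\alpha_*$, then $k_\alpha>0$ on $(0,\infty)$;

{\rm(ii)} $k_{\alpha_*}$ is non-negative and has a zero;

{\rm(iii)} if $\alpha>\alpha_*$, then $k_\alpha$ takes negative values.

\noindent For $\alpha\le\alpha_*$, the L\'evy measure of $T_{\{1\}}(X_\alpha)$ is $k_\alpha(t)\,dt/t$.
\end{Thm}

\begin{Rem}
Thus $\alpha_*$ is the unique index for which $k_\alpha$ has minimum $0$. We have no closed form for it. A rough numerical evaluation, which is not part of the proof, gives $\alpha_*\approx1.67$.
\end{Rem}

\begin{Rem}
For $\alpha\le\alpha_*$, Theorems \ref{t:main} and \ref{t:YYY} imply Wang's result that $\mathcal C_\alpha$ is of (ID) type. For $\alpha_*<\alpha<2$, the variable $\hat X_\alpha(T_{\{a\}}(X_\alpha))$ is of (ID) type although the random time is not.
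\end{Rem}

For the proof, we integrate by parts in \eqref{e:k} and write
\[
k_\alpha(t)=A-2\Re e^{-q_1t},\qquad A=A_0+A_1-R,
\]
where
\[
A_0=\frac{\Gamma(1+\gamma)}{\pi t^\gamma},\qquad A_1=\frac1\pi E\big[\theta+\beta((\mathfrak e/t)^\gamma)\big],\qquad R=2\sum_{n\ge2}\Re e^{-q_nt}.
\]
Let $m_n$ be the mean of $\lambda^\alpha$ over $[2\pi(n-1),2\pi n]$; thus $m_1=(2\pi)^\alpha/(1+\alpha)$. Lemma \ref{l:beta} and Jensen's inequality give
\begin{equation}\label{e:jensen}
A_1\ge0,\qquad A_0=\frac1\pi\int_0^\infty e^{-t\lambda^\alpha}d\lambda>2\sum_{n\ge1}e^{-m_nt}.
\end{equation}
We shall see that $\Re q_n\ge m_n$ for $n\ge2$ and $\alpha\le7/4$, so that the outcome depends on the first zero.

\subsection{Location of the zeros}

Every decimal bound below comes from evaluating elementary functions, $\Gamma$, $\Psi$ or $\Psi'$ at the stated points. Put
\[
h_\alpha(r)=(1+\alpha)\log r-\log C,\qquad P=-\frac{d\log C}{d\alpha}=-\gamma-\Psi(1+\alpha)-\frac\pi2\cot\frac{\pi\alpha}2 .
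\]
The function $P$ is increasing, since $\Psi'(1+\alpha)<1$. We record the following values, truncated after four decimals:
\[
\begin{array}{c|cccc}
\alpha&1&3/2&7/4&2\\\hline
-\log C&1.1447&0.8011&1.0704&\\
P&-1.4227&0.2009&2.4019&\\
2\mu&4&9.0270&14.4640&24
\end{array}
\]
For $r\ge6$ we use these facts without further mention:
\begin{itemize}
\item $h_\alpha(r)$ is increasing and convex in $\alpha$, and $h_\alpha(r)/r$ decreases in $r$;
\item $r\cos\omega+(1+\alpha)\omega$ is concave in $\omega$, and decreasing for $\omega\ge\pi/6$;
\item $r\sin\omega-h_\alpha(r)$ increases in $r$ when $\omega\ge\pi/6$.
\end{itemize}
In the proofs we drop the index $n$. Note that $\arg J\ge0$ whenever $\psi\le\pi/2$.

\begin{Lem}\label{l:n2}
Let $\alpha\le7/4$ and $n\ge2$, and put $M_n=\pi\sqrt{(2n-1)^2+1/3}$. Then $\omega_n\le0.64$, $r_n\ge12.37$ and $\Re q_n\ge M_n^\alpha\ge m_n$.
\end{Lem}

\begin{proof}
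If $\omega>\pi/4$, then \eqref{e:re} gives $r>15.8$. Then $y-h_\alpha(r)>2.5>\log3$, contrary to \eqref{e:im}. So $\omega\le\pi/4$, and $x\ge(2n+\frac12)\pi-2.75\omega\ge11.97$.

Suppose that $y^2>6.6x$. Then $r>14.9$ and $|J-1|\le4/14.9$, so \eqref{e:im} gives $y-2.75\log r<1.39$. But the left hand side increases with $y$, and it increases along the parabola $y^2=6.6x$ for $x\ge5$. At the point of the parabola with $x=11.97$ it exceeds $1.45$. This is a contradiction.

Hence $y^2\le6.6x$ and $\tan^2\omega\le6.6/11.97$, so $\omega\le0.64$. Therefore
\[
x\ge(2n+\tfrac12)\pi-1.76\ge\max(12.37,\,M_n+\Delta),\qquad\Delta:=2.77 .
\]
By Taylor's formula, $\Re(1+iv)^\alpha\ge1-\frac12\alpha(\alpha-1)v^2$ for real $v$. Also $(1-v)^\alpha\le1-\alpha v+(\alpha-1)v^2$ for $0\le v\le1$. Thus $\Re\lambda^\alpha\ge(x-\Delta)^\alpha$ as soon as
\[
\frac{\alpha-1}2\,y^2+\frac{\alpha-1}\alpha\,\Delta^2\le\Delta x .
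\]
This holds, because the left hand side is at most $2.475x+3.29$. Finally, $M_n^2$ is the mean of $\lambda^2$ over $[2\pi(n-1),2\pi n]$, so $M_n^\alpha\ge m_n$.
\end{proof}

\begin{Lem}\label{l:small}
If $\alpha\le3/2$, then $\Re q_1>m_1$.
\end{Lem}

\begin{proof}
If $\omega\ge\pi/3$, then \eqref{e:re} gives $r>8.9$. Then $y-h_\alpha(r)>1.4>\log3$, which is impossible. So $\omega<\pi/3$, and $x+2.5\omega\ge5\pi/2$.

Suppose that $\omega\ge0.88$. Then $r\ge8.87$. By \eqref{e:im} and Lemma \ref{l:J}(i),
\[
6.83<8.87\sin0.88\le h_\alpha(8.87)-\log\big(1-\delta(8.87)(\cos\tfrac\pi{12})^{-1-2\alpha}\big).
\]
The right hand side is convex in $\alpha$. It is less than $6.21$ at $\alpha=1$ and less than $6.76$ at $\alpha=3/2$, a contradiction.

Hence $\omega<0.88$ and $x>5.65$. The quotient $(\cos\alpha\omega)^\gamma/\cos\omega$ decreases in both $\alpha$ and $\omega$. Therefore
\[
(\Re q_1)^\gamma\ge5.65\,\frac{(\cos1.32)^{2/3}}{\cos0.88}>3.49>2\pi(2.5)^{-2/3}\ge m_1^\gamma .\qedhere
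\]
\end{proof}

\begin{Lem}\label{l:large}
If $7/4\le\alpha<2$, then $\psi_1:=\alpha\omega_1>\pi/2$.
\end{Lem}

\begin{proof}
Suppose not. Then $\omega\le2\pi/7$ and $|J|\le1$, so $r\sin\frac{2\pi}7\ge h_{7/4}(r)$. At $r=9.15$ the left hand side is below $7.154$ and the right hand side is above $7.158$. Hence $r>9.15$. By log-convexity, $\delta(9.15)<0.301$, and so
\[
x+(1+\alpha)\omega\le5\pi/2+\arcsin0.301<8.16 .
\]
On the other hand, concavity in $\omega$ gives
\[
x+(1+\alpha)\omega\ge\min\{9.15,\ 9.15\cos\tfrac{2\pi}7+2.75\cdot\tfrac{2\pi}7\}>8.17 .\qedhere
\]
\end{proof}

It remains to study the set
\[
I=\{\alpha\in[3/2,7/4]:\psi_1\le\pi/2\}.
\]

\begin{Lem}\label{l:box}
If $\alpha\in I$, then $8.4\le r_1\le9.7$ and $0.78\le\omega_1\le\pi/3$.
\end{Lem}

\begin{proof}
We have $\omega\le\pi/3$ and $y\ge h_\alpha(r)$. Put $\varepsilon=\alpha-3/2\in[0,1/4]$. If $r<8.4$, then
\[
\sin\omega\ge h_\alpha(8.4)/8.4\ge0.7287+0.253\varepsilon ,
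\]
so $\omega\ge0.816+0.36\varepsilon$. This gives
\[
x+(1+\alpha)\omega\le8.4(0.6852-0.262\varepsilon)+(2.5+\varepsilon)(0.816+0.36\varepsilon)<7.8 ,
\]
contrary to \eqref{e:re}. So $r\ge8.4$. Then $\delta(r)\le0.371$ and $x+(1+\alpha)\omega\le8.235$.

If $\omega<0.78$, then $r\sin0.78\ge h_{3/2}(r)$ forces $r>8.89$. Then
\[
x+(1+\alpha)\omega\ge\min\{8.89,\ 8.89\cos0.78+1.95\}>8.26 ,
\]
a contradiction.

If $r>9.7$, then $\delta(r)<0.3$, so $x+(1+\alpha)\omega<8.16$. Moreover $\sin\omega\le(h_{7/4}(9.7)-\log0.7)/9.7$, so $\omega<0.92$. Then
\[
x+(1+\alpha)\omega\ge\min\{9.7,\ 9.7\cos0.92+2.3\}>8.17 ,
\]
again a contradiction.
\end{proof}

\subsection{Monotonicity in the index}

Let $\alpha\in I$, and write $r,\omega,\psi$ for $r_1,\omega_1,\psi_1$. We change the time variable to $\tau=t\Im q_1$, and put
\[
\kappa(\alpha,\tau):=k_\alpha(t)=A-2e^{-\tau\cot\psi}\cos\tau,\qquad L:=t^{-\gamma}=r\Big(\frac{\sin\psi}\tau\Big)^\gamma .
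\]
Lemma \ref{l:box} gives $\psi\ge1.17$, and hence
\begin{equation}\label{e:basic}
\sin\psi\ge0.92,\qquad0\le\cot\psi\le0.424,\qquad L\ge7.94\,\tau^{-\gamma}.
\end{equation}
Since $\Gamma\ge0.8856$ on $(0,\infty)$, we have $A_0\ge2.23\,\tau^{-2/3}$ for $\tau\ge1$. By Lemmas \ref{l:n2} and \ref{l:box},
\begin{equation}\label{e:sigma}
\sigma_n:=t\Re q_n\ge\tau(M_n/9.7)^\alpha\ge0.98(n-1)\tau,\qquad n\ge2 .
\end{equation}
Thus $|R|\le2/(e^{0.98\tau}-1)$. In particular,
\begin{equation}\label{e:A}
\tau A_0\ge2.23\,\tau^{1/3}\ge3.8\quad\text{and}\quad A\ge0.98A_0\qquad\text{for }\tau\ge5 .
\end{equation}

\begin{Lem}\label{l:early}
If $\alpha\in I$ and $0<\tau\le5$, then $\kappa(\alpha,\tau)>0$.
\end{Lem}

\begin{proof}
For $3\pi/2\le\tau\le5$, we have $A\ge2.23\cdot5^{-2/3}-0.02>0.74>2\cos5$. For smaller $\tau$, we use \eqref{e:jensen} and Lemma \ref{l:n2} to get
\[
\kappa>2e^{-p\tau}+A_1-2\max(\cos\tau,0),\qquad p:=\frac{m_1}{\Im q_1}\le\frac{(2\pi/8.4)^\alpha}{0.92(1+\alpha)}<0.29 .
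\]
This settles $1\le\tau\le3\pi/2$, since $e^{-0.29\pi/2}>\cos1$.

Let $\tau\le1$. For $3/2\le\alpha\le7/4$, we have $b<0.1$ and $b\le0.258\,\theta$. By Lemma \ref{l:beta} and \eqref{e:basic},
\[
E|\beta(L\mathfrak e^\gamma)|\le\frac{b\,\Gamma(1-\gamma)}{0.9L}<0.1\,\theta ,
\]
so $A_1\ge0.9(\gamma-\frac12)$. The square of our bound for $p$, divided by $\gamma-\frac12$, increases with $\alpha$ and is below $0.8$ at $\alpha=7/4$. Since $2(1-\cos\tau)\ge0.919\tau^2$, we obtain
\[
\kappa>A_1-2p\tau+0.919\tau^2\ge A_1-p^2/0.919>0 .\qedhere
\]
\end{proof}

A dot will denote the derivative in $\alpha$ with $\tau$ held fixed. Put $z_n=\dot\lambda_n/\lambda_n$ and $\zeta=|\Re z_1|$. The following estimates are proved in the Appendix.

\begin{Prop}\label{p:der}
Let $\alpha\in I$. Then:

{\rm(i)} $\dot\psi\ge0.55+\frac38\zeta$;

{\rm(ii)} $\dot A\le\tau A_0\,(0.31\zeta+0.09\dot\psi+0.38)$ for $\tau\ge5$.
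\end{Prop}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $\alpha\le3/2$, we have $k_\alpha>0$ by \eqref{e:jensen} and Lemmas \ref{l:n2} and \ref{l:small}.

The set $I$ contains $3/2$ but not $7/4$, and $\dot\psi>0$ on $I$. Hence $I=[3/2,\alpha_0]$, where $\alpha_0<7/4$ and $\psi_1=\pi/2$ at $\alpha_0$. Together with Lemma \ref{l:large}, this shows that $\Re(-q_1)\ge0$ for all $\alpha\in[\alpha_0,2)$. By Lemma \ref{l:crit}, for these indices the law is not of (ID) type and $k_\alpha$ takes negative values.

Suppose that $\alpha\in I$ and $\kappa(\alpha,\tau)\le0$. Then $\tau>5$ by Lemma \ref{l:early}, and $2e^{-\tau\cot\psi}\cos\tau\ge A\ge0.98A_0$. Proposition \ref{p:der} now gives
\[
\dot\kappa=\dot A-\frac{\tau\dot\psi}{\sin^2\psi}\,2e^{-\tau\cot\psi}\cos\tau
\le\tau A_0\,(0.31\zeta-0.89\dot\psi+0.38)<0 .
\]
Consequently,
\begin{equation}\label{e:mono}
\kappa(\alpha,\tau)\le0\quad\Longrightarrow\quad\kappa(\alpha',\tau)<0\ \text{ for all }\alpha'\in(\alpha,\alpha_0].
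\end{equation}
Let $\alpha_*=\sup\{\alpha\in I:k_\alpha\ge0\}$. By continuity $k_{\alpha_*}\ge0$, so $\alpha_*<\alpha_0$. Claim (iii) follows from the definition, and claim (i) follows from \eqref{e:mono}.

For $\alpha\in I$ near $\alpha_*$, the quantity $\cot\psi$ is bounded away from $0$. By \eqref{e:A} and Lemma \ref{l:early}, $\kappa(\alpha,\cdot)$ is then positive outside a fixed compact interval. If $k_{\alpha_*}$ had no zero, $k_\alpha$ would therefore be positive for some $\alpha>\alpha_*$, contrary to (iii). This proves (ii). Since $k_{3/2}>0$, it also shows that $\alpha_*>3/2$. Lemma \ref{l:crit}(ii) completes the proof.
\end{proof}

\section{Other random times}\label{s:other}

\subsection{Last exit times and the process $|X_\alpha|$}

Let $\Xi_{\{a\}}(X_\alpha)$ be the time which elapses between the last visit to $0$ before $T_{\{a\}}(X_\alpha)$ and $T_{\{a\}}(X_\alpha)$ itself.

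\begin{Cor}
Let $a>0$. The law of $\Xi_{\{a\}}(X_\alpha)$ is not of {\rm(ID)} type for $\alpha_*<\alpha<2$. The law of $T_{\{a\}}(|X_\alpha|)$ is not of {\rm(ID)} type for $7/4\le\alpha<2$.
\end{Cor}

\begin{proof}
By \cite[Prop.3.3]{YYY}, $T_{\{a\}}(X_\alpha)$ is the sum of $\Xi_{\{a\}}(X_\alpha)$ and an independent variable of (ID) type. This gives the first claim. By \cite[Thm.6.1]{YYY}, the Laplace transform of $T_{\{1\}}(|X_\alpha|)$ is $2\varphi(q)/(1+\varphi(2^\alpha q))$. It vanishes at $-q_1$, whose real part is positive by Lemma \ref{l:large}.
\end{proof}

\subsection{The case of asymmetric stable processes}

Let $T_{\alpha,\rho}$ be the first hitting time of $1$ for a strictly $\alpha$-stable process $X$ starting from $0$, with $\rho=P(X(1)\ge0)\in[1-\gamma,\gamma]$. For $\rho=\gamma$ it is a positive stable variable. For $\rho<\gamma$, Letemplier--Simon \cite[Sec.2.3 and 2.5]{LS14}, using the Mellin transform of Kuznetsov--Kyprianou--Pardo--Watson \cite{KKPW}, showed that, up to a scale factor,
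\[
E[e^{-qT_{\alpha,\rho}}]=E[e^{-(qU)^\gamma}],
\]
where $U>0$ has density proportional to $t^\gamma/(t^2+2t\cos\pi\alpha\rho+1)$.

\begin{Thm}
For every $1<\alpha<2$, there is $\rho_0<\gamma$ such that $T_{\alpha,\rho}$ is not of {\rm(ID)} type for $\rho_0<\rho<\gamma$.
\end{Thm}

\begin{proof}
Put $\varepsilon=\pi(1-\alpha\rho)$ and $z=q^\gamma$. The Laplace transform is proportional to
\[
f(z)=\sin\varepsilon\int_0^\infty\frac{t^\gamma e^{-zt^\gamma}\,dt}{(t-e^{i\varepsilon})(t-e^{-i\varepsilon})}.
\]
For $\varepsilon<\pi/8$ and $|\arg z|\le\pi/8$, move the path to the ray $\arg t=\pi/4$. We get
\[
f(z)=\pi e^{i\gamma\varepsilon}\exp(-ze^{i\gamma\varepsilon})+\alpha\Gamma(1+\alpha)\sin\varepsilon\cdot z^{-1-\alpha}(1+o(1))
\]
as $z\to\infty$, uniformly in $\varepsilon$. Let $z_\varepsilon\sim\log(1/\varepsilon)$ be the large real solution of
\[
\pi e^{-z}=\alpha\Gamma(1+\alpha)\sin\varepsilon\cdot z^{-1-\alpha}.
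\]
As $\varepsilon\to0$, we have $\pi^{-1}e^{z_\varepsilon}f(z_\varepsilon+v)\to e^{-v}+1$ locally uniformly in $v\in\mathbb C$. By Hurwitz's theorem, $f$ has a zero $z=z_\varepsilon+i\pi+o(1)$. For small $\varepsilon$ we have $\Re z^\alpha>0$, and Lemma \ref{l:crit}(i) applies.
\end{proof}

We have not determined the whole set of pairs $(\alpha,\rho)$ for which $T_{\alpha,\rho}$ is of (ID) type.

\section{Appendix: Derivatives with respect to the index}

Here $3/2\le\alpha\le7/4$. Put $e_1=\partial_\alpha J/J$ and $e_2=\lambda\,\partial_\lambda J/J$.

\begin{Lem}\label{l:e}
If $|\lambda|\ge8.4$ and $0\le\alpha\arg\lambda\le\pi/2$, then $|e_1|\le2$ and $|e_2|\le1.04$.
\end{Lem}

\begin{proof}
Write $\delta=\delta(|\lambda|)$ and $u=\log(|\lambda|/8.4)$. Then $\delta\le0.371e^{-3u/2}$, so $\delta/|J|\le0.59e^{-3u/2}$. By Lemma \ref{l:J}(iii), $|wD'(w)/D(w)^2|\le2|w|$. Hence $|\lambda\partial_\lambda J|\le\alpha\delta$, which gives the bound for $e_2$.

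Next we differentiate in $\alpha$ the formula
\[
J-1=\int_0^\infty\frac{v^\alpha e^{-v}}{\Gamma(1+\alpha)}\Big(\frac1{D((v/\lambda)^\alpha)}-1\Big)dv .
\]
Using Lemma \ref{l:J}(iii) again, we obtain
\[
|\partial_\alpha J|\le\delta\,E\Big[\,|\log\mathcal G_{1+2\alpha}-\Psi(1+\alpha)|+\dot c+|\log(\mathcal G_{1+2\alpha}/\lambda)|\,\Big].
\]
Here $\dot c=\pi s/2\le1.111$. The variable $\log\mathcal G_{1+2\alpha}$ has mean $\Psi(1+2\alpha)\in[1.256,1.389]$ and variance at most $\Psi'(4)<0.284$. Also $0<\Psi(1+2\alpha)-\Psi(1+\alpha)<0.57$ and $\arg\lambda\le\pi/3$. By the Cauchy--Schwarz inequality, the first and third terms have means at most $0.781$ and $1.464+u$. Thus $|e_1|\le0.59e^{-3u/2}(3.356+u)<2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:der}]
Differentiating $G(\lambda_n)=-ie^{i\lambda_n}$ in $\alpha$, we get
\begin{equation}\label{e:z}
z_n=\frac{iN}{Q},\qquad N=\log\lambda_n+P-e_1,\qquad Q=\lambda_n-i(1+\alpha)+ie_2 .
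\end{equation}
Lemma \ref{l:e} applies at every $\lambda_n$, by Lemmas \ref{l:n2} and \ref{l:box}.

(i) Let $n=1$. We have
\begin{gather*}
|Q|\ge r-(1+\alpha)\sin\omega-1.04\ge4.97,\qquad \Im Q>0,\\
\Im(Qe^{-i\pi/3})\le-1.25+1.04<0 .
\end{gather*}
So $0<\arg Q<\pi/3$. For a suitable $\chi=\arg Q\pm\arctan\frac14\in[-0.245,1.293]$,
\[
\Im z_1-\frac\zeta4=\frac{\sqrt{17}}{4|Q|}\Re(Ne^{-i\chi})\ge\frac{\sqrt{17}}{4|Q|}\big\{(\log r+P)\cos\chi+\omega\sin\chi-2\big\}.
\]
Since $\log r+P\ge2.32$ and $0.78\le\omega\le\pi/3$, the expression in braces is at least $-0.62$. Hence $\Im z_1-\zeta/4\ge-0.13$. As $\dot\psi=\omega+\alpha\Im z_1$, we conclude that
\[
\dot\psi-\tfrac38\zeta\ge\omega+\alpha(\Im z_1-\zeta/4)\ge0.78-1.75\cdot0.13>0.55 .
\]

(ii) Put $\Lambda=\dot L/L=\Re z_1+\gamma\dot\psi\cot\psi+\gamma^2\log(\tau/\sin\psi)$. By \eqref{e:basic},
\begin{equation}\label{e:Lam}
|\Lambda|\le\zeta+0.283\dot\psi+0.038+0.445\log\tau .
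\end{equation}
We treat the three terms of $A$ in turn. The bounds below also justify differentiation under the expectation and the sum.

\emph{The term $A_0$.} Since $\Gamma(1+\gamma)$ decreases with $\alpha$, we have $\dot A_0\le A_0|\Lambda|$.

\emph{The term $A_1$.} With $\lambda=L\mathfrak e^\gamma$,
\[
\dot A_1=-\gamma^2+\frac1\pi E\big[\partial_\alpha\beta(\lambda)+\lambda\beta'(\lambda)(\Lambda-\gamma^2\log\mathfrak e)\big].
\]
For $\alpha\ge3/2$, the function $g(v)=\alpha s/\{\pi(v^\alpha+v^{-\alpha}+2c)\}$ decreases with $\alpha$. As $\theta\le\pi/6$, this gives
\[
|\partial_\alpha G(\lambda)|\le-\partial_\alpha G(0)=\frac{\pi\gamma^2}{\cos^2\theta}\le\frac43\pi\gamma^2 .
\]
Moreover $\lambda|G'|\le G(0)/e$, $\lambda G\le b<0.099$ and $|1+W|\ge0.9$. Therefore
\[
|\partial_\alpha\beta|\le1.482\,\pi\gamma^2,\qquad|\lambda\beta'|\le\frac{\lambda|G'|+\lambda G}{0.9}\le0.111\pi .
\]
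Since $E|\log\mathfrak e|\le1.41$, we obtain $\dot A_1\le0.29+0.111|\Lambda|$.

\emph{The term $R$.} For $n\ge2$, \eqref{e:z} and Lemma \ref{l:n2} give
\[
\alpha|z_n|\le1.75\,\frac{\log r_n+0.64+2.41+2}{r_n-3.79}\le1.55 .
\]
We also have $|q_n|t\le\sigma_n/\cos1.12\le2.3\sigma_n$ and $|q_1|t\ge5$. Hence
\[
0\le\log(r_n/r)\le\tfrac23\log(0.46\sigma_n)\le0.113\sigma_n .
\]
Now
\[
\frac d{d\alpha}\log(q_nt)=\log(\lambda_n/r)+\alpha z_n-\alpha\Re z_1-\dot\psi\cot\psi ,
\]
and therefore
\[
|\dot R|\le4.6\sum_{n\ge2}\sigma_ne^{-\sigma_n}\big(2.19+0.113\sigma_n+1.75\zeta+0.424\dot\psi\big).
\]
By \eqref{e:sigma}, $\sigma_n\ge4.9(n-1)$. So $\sum\sigma_ne^{-\sigma_n}\le0.0371$ and $\sum\sigma_n^2e^{-\sigma_n}\le0.185$, and $|\dot R|\le0.47+0.3\zeta+0.073\dot\psi$.

Adding the three bounds, we have
\[
\frac{\dot A}{\tau A_0}\le\frac{|\Lambda|}\tau+\frac{0.111|\Lambda|}{\tau A_0}+\frac{0.76+0.3\zeta+0.073\dot\psi}{\tau A_0}.
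\]
We use \eqref{e:A} and \eqref{e:Lam}, together with $(\log\tau)/\tau\le0.322$ and $\tau^{-1/3}\log\tau\le3/e$ for $\tau\ge5$. The three terms on the right are then at most
\[
0.2\zeta+0.057\dot\psi+0.151,\qquad0.03\zeta+0.009\dot\psi+0.026,\qquad0.079\zeta+0.02\dot\psi+0.2 ,
\]
respectively. Their sum gives (ii).
\end{proof}

\end{document}
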